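\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-non}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\rest}{rest}
\DeclareMathOperator{\diag}{diag}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Limiting entropy of determinantal processes via random bit flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M\'esz\'aros's theorem on the convergence of the normalized entropy of determinantal measures, including his formula for the limit. The proof also covers tight sequences of positive contractions, a case he left open.
\end{abstract}

\section{Introduction}

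Let $V$ be a finite or countable set, and let $T$ be a \emph{positive contraction} on $\ell^2(V)$, that is, a self-adjoint operator with $0\le T\le I$. Write $T_F$ for the principal submatrix of $T$ indexed by $F$. The \emph{determinantal process} with kernel $T$ is the random set $B^T\subset V$ whose law is characterized by
\begin{equation}\label{det}
\PP(F\subset B^T)=\det T_F\qquad\text{for all finite }F\subset V,
\end{equation}
see \cite{lydet}. For finite $V$, we are interested in its Shannon entropy $H(B^T)$.

Consider finite graphs $G_n$ with a common degree bound, and orthogonal projections $P_n$ on $\ell^2(V(G_n))$. M\'esz\'aros \cite{mesz} proved the following generalization of Lyons's tree entropy theorem~\cite{treeent}.

\begin{theorem-non}
If the pairs $(G_n,P_n)$ form a tight sequence which converges in the Benjamini--Schramm sense, then $H(B^{P_n})/|V(G_n)|$ converges.
\end{theorem-non}

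Here convergence means that the ball of any fixed radius around a uniform random vertex, together with the matrix entries inside it, converges in distribution. Tightness means that entries between distant vertices contribute little to the normalized Hilbert--Schmidt norm. We give a new proof of this theorem in its full form, which includes a formula for the limit and is stated as Theorem~\ref{ProjThm} below.

The idea is to add noise. If we reveal the coordinates in a random order, the chain rule expresses the entropy as a sum of conditional entropies. We have to show that little is lost by conditioning on nearby coordinates only. Flip each coordinate independently with a small probability $\eps$. This cannot decrease the local conditional entropies, and it increases the entropy per site only slightly. So it is enough to bound the loss for the noisy process. The flips multiply the contraction $2T-I$ by $1-2\eps$. Consequently, the conditional probabilities of the noisy process are given by a geometrically convergent Neumann series, whatever the condition is. By tightness, each term of this series is almost local.

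The proof in \cite{mesz}, which is the only earlier one we know, describes the process conditioned on infinitely many coordinates and proves that the conditioned projections converge. It relies on a rank--nullity theorem for unimodular random operators, the measurability of the polar decomposition, negative association, and Lyons's theorem on the completeness of infinite determinantal samples. We need none of these. Our estimates concern finite matrices, and \eqref{det} is the only property of determinantal processes that they use. They also apply to all positive contractions, which answers a question from \cite[Section~5]{mesz}. On the other hand, they do not give the description of the conditioned process, which is of independent interest.

Several ingredients are known. Random orderings were used by Kieffer \cite{kieffer} for amenable groups, and by Borgs, Chayes, Kahn and Lov\'asz \cite{borgs} for locally convergent graphs. They are also the starting point of \cite{mesz}. Austin and Podder \cite{aumo} used them to bound the limiting entropy of Gibbs measures on locally tree-like graphs, with equality under strong spatial mixing. Our passage to the limit follows theirs. Shirai and Takahashi \cite{shta} showed that kernels with spectrum inside $(0,1)$ give Gibbs measures, and resolvent formulas for conditional kernels are standard, see for example \cite{clgl}. What we add is the reduction to such kernels (Lemma~\ref{noise}), and a mixing estimate for them that needs only tightness (Lemmas~\ref{mixing} and~\ref{spread}). For entropy asymptotics in a different regime, where the degrees tend to infinity, see M\'esz\'aros and Peled \cite{mepe}.

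\medskip
\textbf{Structure of the paper.} Section~\ref{sec2} contains the definitions and the precise statements. The estimates for the noisy process are in Section~\ref{sec3}, and the proof of the main theorem is completed in Section~\ref{sec4}. In Section~\ref{sec5} we recover the application to sofic entropy given in \cite{mesz}.

\section{Definitions and statements of the theorems}\label{sec2}

\subsection{Local convergence and tightness}

We work in the setting of \cite{mesz}. Hilbert spaces are real, all graphs have degrees at most $D$, and $K$ is a fixed non-empty finite set. The \emph{sites} of a graph $G$ are the elements of $E=V(G)\times K$. We identify them with the standard basis vectors of $\ell^2(E)$. The distance of two sites is the graph distance, possibly infinite, of their first coordinates. Let $N_r(e)$ be the set of sites within distance $r$ of $e$, so that
\[|N_r(e)|\le b_r:=|K|(D+1)^r.\]
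Let $Q_{e,r}$ be the coordinate projection onto the sites \emph{outside} $N_r(e)$.

A \emph{rooted graph-positive-contraction} (RGPC) $(G,o,T)$ consists of a connected graph $G$, a vertex $o$, and a positive contraction $T$ on $\ell^2(V(G)\times K)$. It is considered up to isomorphism. A sequence of RGPCs converges to $(G,o,T)$ if, for each $r$, the $r$-balls around the roots are eventually isomorphic to the $r$-ball around $o$, by rooted isomorphisms under which the matrix entries inside the balls converge. By a diagonal argument, this metrizable topology is compact. For random RGPCs we use convergence in distribution.

A \emph{finite graph-positive-contraction} $(G,T)$ consists of a finite, possibly disconnected, graph $G$ and a positive contraction $T$ on $\ell^2(V(G)\times K)$. Choosing a uniform random root, and keeping its component and the corresponding principal submatrix of $T$, we get a random RGPC $U(G,T)$. Benjamini--Schramm convergence of $(G_n,T_n)$ is the convergence of $U(G_n,T_n)$. Put
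\[\tau_R(G,T)=\frac1{|V(G)|}\sum_{e\in E}\|Q_{e,R}Te\|^2.\]
The sequence $(G_n,T_n)$ is \emph{tight} if $\sup_n\tau_R(G_n,T_n)\to0$ as $R\to\infty$. We call it \emph{asymptotically tight} if it satisfies the weaker condition
\[\lim_{R\to\infty}\limsup_{n\to\infty}\tau_R(G_n,T_n)=0.\]

\subsection{The main theorems}

We encode $B^T$ by signs: $X_e=1$ if $e\in B^T$, and $X_e=-1$ otherwise. For $S\subset E$ write $X_S=(X_f)_{f\in S}$. With $g(x)=-x\log x-(1-x)\log(1-x)$, the conditional entropy of $X_e$ given $X_S$ is
\[H(X_e\mid X_S)=\EE\, g\big(\PP(X_e=1\mid X_S)\big).\]
Give the sites i.i.d.\ uniform $[0,1]$ labels $c(e)$, independently of everything else, and let
\[S_e=\{f\in E: c(f)<c(e)\}.\]
For a random RGPC $(G,o,T)$, set
\begin{equation}\label{hbar}
\bar h(G,o,T)=\EE\sum_{e\in\{o\}\times K}H(X_e\mid X_{S_e}).
\end{equation}
Here and below, entropies are computed with the graph, the kernel and the labels held fixed, and the outer expectation averages over these.

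For $L\subset K$, let $\rest_L(T)$ be the principal submatrix of $T$ indexed by $V(G)\times L$.

\begin{theorem}\label{MainThm}
Let $(G_n,T_n)$ be an asymptotically tight sequence of finite graph-positive-contractions, and suppose that $U(G_n,T_n)$ converges to a random RGPC $(G,o,T)$. Then for every $L\subset K$,
\[\lim_{n\to\infty}\frac{H\big(B^{T_n}\cap(V(G_n)\times L)\big)}{|V(G_n)|}=\bar h(G,o,\rest_L(T)).\]
\end{theorem}

In \cite[Theorem 5.1]{mesz} this conclusion is obtained when the $T_n$ have dilations to projections which converge to a projection. Whether tightness suffices is left open there. Specializing Theorem~\ref{MainThm} to projections, we get both forms of the main theorem of that paper.

\begin{theorem}[{\cite[Theorems 2.4 and 2.5]{mesz}}]\label{ProjThm}
Let $(G_n,P_n)$ be finite graph-positive-contractions in which every $P_n$ is an orthogonal projection, and suppose that $U(G_n,P_n)$ converges to $(G,o,P)$. If the sequence is tight, or if $P$ is almost surely an orthogonal projection, then for every $L\subset K$,
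\[\lim_{n\to\infty}\frac{H\big(B^{P_n}\cap(V(G_n)\times L)\big)}{|V(G_n)|}=\bar h(G,o,\rest_L(P)).\]
\end{theorem}

\subsection{An application to sofic entropy}

This subsection is needed only in Section~\ref{sec5}. Let $\Gamma$ be a group with a finite generating set $\Sigma$, and let $G_\Gamma$ be its Cayley graph, with an edge labeled $s$ from $\gamma$ to $\gamma s$ for each $s\in\Sigma$. A \emph{Schreier graph} is a directed graph with edges labeled by $\Sigma$, in which the edges of each label form a permutation of the vertices. A vertex is \emph{$r$-good} if its $r$-ball is isomorphic, as a rooted labeled graph, to the $r$-ball around $1$ in $G_\Gamma$. This isomorphism is unique, and we use it to identify the two balls. A \emph{sofic approximation} is a sequence of finite Schreier graphs $G_n$ in which the proportion of $r$-good vertices tends to $1$ for each $r$.

An operator on $\ell^2(\Gamma\times K)$ is \emph{invariant} if it commutes with left translations. Let $T$ be an invariant positive contraction, and let $G$ be a finite Schreier graph. A random set $B\subset V(G)\times K$ is a \emph{$(\delta,r)$-approximation} of $B^T$ if at least $(1-\delta)|V(G)|$ vertices are $r$-good and have the property that, on their $r$-ball, the laws of $B$ and $B^T$ are at total variation distance less than $\delta$. Let $H(G,\delta,r)$ be the supremum of $H(B)/|V(G)|$ over such $B$. The two versions of sofic entropy considered in \cite{mesz}, following Ab\'ert and Weiss, are
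\[h(B^T)=\inf_{\delta,r}\limsup_{n\to\infty}H(G_n,\delta,r)\qquad\text{and}\qquad h'(B^T)=\inf_{\delta,r}\sup_G H(G,\delta,r).\]

\begin{theorem}[{\cite[Theorem 2.6]{mesz}}]\label{SoficThm}
For every sofic approximation of $\Gamma$ and every invariant positive contraction $T$, we have $h(B^T)=h'(B^T)=\bar h(G_\Gamma,1,T)$.
\end{theorem}

\section{Noisy determinantal processes}\label{sec3}

\subsection{The effect of noise on entropy}

Fix a finite graph-positive-contraction $(G,T)$. For any random vector $\xi\in\{-1,1\}^E$, let
\[H_r(\xi)=\EE\sum_{e\in E}H(\xi_e\mid \xi_{S_e\cap N_r(e)}).\]
By the chain rule, and since conditioning does not increase entropy,
\begin{equation}\label{chain}
H(\xi)=\EE\sum_{e\in E}H(\xi_e\mid \xi_{S_e})\le H_r(\xi).
\end{equation}
Our aim is to bound $H_r(X)-H(X)$, where $X$ is the sign vector of $B^T$.

Fix $0<\eps<1/2$. Let $(Z_e)_{e\in E}$ be i.i.d.\ signs, independent of $X$, with $\PP(Z_e=-1)=\eps$. The \emph{noisy process} is given by $Y_e=X_eZ_e$.

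\begin{lemma}\label{noise}
We have $H_r(X)-H(X)\le H_r(Y)-H(Y)+|E|\,g(\eps)$.
\end{lemma}
\begin{proof}
First, $H(Y)\le H(X)+H(Z)=H(X)+|E|\,g(\eps)$. Second, for any $e$ and $S$,
\[H(Y_e\mid Y_S)\ge H(Y_e\mid Y_S,Z)=H(X_e\mid X_S,Z)=H(X_e\mid X_S),\]
so $H_r(Y)\ge H_r(X)$.
\end{proof}

\subsection{Conditional probabilities of the noisy process}

Put
\[W=2T-I,\qquad \rho=1-2\eps,\qquad A=\rho W.\]
Then $\|W\|\le1$ and $\|A\|\le\rho<1$. Let $\mathcal M$ be the set of diagonal $E\times E$ matrices with entries in $\{-1,0,1\}$. For every $M\in\mathcal M$,
\begin{equation}\label{neumann}
(I+MA)^{-1}=\sum_{j=0}^\infty(-\rho)^j(MW)^j\qquad\text{and}\qquad\|(I+MA)^{-1}\|\le\frac1{2\eps}.
\end{equation}

\begin{lemma}\label{formula}
Let $S\subset E$, $e\in E\setminus S$ and $y\in\{-1,1\}^S$. Let $M\in\mathcal M$ have diagonal $y$ on $S$ and $0$ elsewhere. Then
\[\EE[Y_e\mid Y_S=y]=\langle A(I+MA)^{-1}e,e\rangle.\]
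\end{lemma}
\begin{proof}
We use twice the expansion of $\det(I+C)$ as the sum of the principal minors of $C$. By \eqref{det}, for every $F\subset E$,
\[\EE\prod_{f\in F}X_f=\sum_{J\subset F}(-1)^{|F\setminus J|}\,2^{|J|}\det T_J=\det W_F.\]
Since $\EE Z_f=\rho$, it follows that $\EE\prod_{f\in F}Y_f=\det A_F$. Hence for every $m\in\mathbb R^E$,
\[\EE\prod_{f\in E}(1+m_fY_f)=\det(I+\diag(m)A).\]
Take $m$ equal to $y$ on $S$, to $t$ at $e$, and to $0$ elsewhere. The formula for the determinant of a rank one perturbation gives
\begin{align*}
2^{|S|}\,\EE\big[(1+tY_e)\mathbf 1_{\{Y_S=y\}}\big]&=\det(I+MA+t\,ee^{\top}A)\\
&=\det(I+MA)\big(1+t\langle A(I+MA)^{-1}e,e\rangle\big).
\end{align*}
Now divide the coefficient of $t$ by the constant term, which is non-zero by \eqref{neumann}.
\end{proof}

To measure how far the terms of the series \eqref{neumann} reach, define
\[a_{j,r}(e)=\max_{M\in\mathcal M}\|Q_{e,r}(MW)^je\|\qquad\text{and}\qquad a_{j,r}(G,T)=\frac1{|E|}\sum_{e\in E}a_{j,r}(e).\]
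These numbers lie in $[0,1]$ and are non-increasing in $r$.

\begin{lemma}\label{mixing}
Let $C_\eps=(4\eps)^{-1}\log(1/\eps)$. For all $S\subset E$, $e\in E\setminus S$ and $r\ge0$,
\[H(Y_e\mid Y_{S\cap N_r(e)})-H(Y_e\mid Y_S)\le C_\eps\sum_{j=0}^\infty\rho^ja_{j,r}(e).\]
\end{lemma}
\begin{proof}
Fix $y\in\{-1,1\}^S$. Let $p$ and $p'$ be the conditional probabilities of $Y_e=1$, given that $Y$ agrees with $y$ on $S$ and on $S\cap N_r(e)$, respectively. Write $Q=Q_{e,r}$. The matrices attached to these two conditions in Lemma~\ref{formula} are $M$ and $M'=(I-Q)M$. Thus
\[2(p-p')=\langle A(u-u'),e\rangle,\qquad\text{where }u=(I+MA)^{-1}e,\quad u'=(I+M'A)^{-1}e.\]
Since $MAu=e-u$ and $Qe=0$, we have
\[(I+M'A)u=u+(I-Q)(e-u)=e+Qu.\]
So $u-u'=(I+M'A)^{-1}Qu$, and \eqref{neumann} yields
\[|p-p'|\le\frac{\|Qu\|}{4\eps}\le\frac1{4\eps}\sum_{j=0}^\infty\rho^ja_{j,r}(e).\]
As $Z_e$ is independent of $(X_e,Y_S)$, both $p$ and $p'$ lie in $[\eps,1-\eps]$. On this interval $|g'|\le\log(1/\eps)$. Therefore $g(p')-g(p)\le\log(1/\eps)|p-p'|$, and the lemma follows by averaging over $y$ with respect to the law of $Y_S$.
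\end{proof}

\subsection{The use of tightness}

\begin{lemma}\label{spread}
If $(G_n,T_n)$ is asymptotically tight, then for every $j\ge0$,
\[\lim_{r\to\infty}\limsup_{n\to\infty}a_{j,r}(G_n,T_n)=0.\]
\end{lemma}
\begin{proof}
We use induction on $j$, starting from $a_{0,r}=0$. Consider a single pair $(G,T)$, a site $e$ and a matrix $M\in\mathcal M$. The vector $w=(MW)^je$ has norm at most $1$, and
\[w=Q_{e,r}w+\sum_{f\in N_r(e)}\langle w,f\rangle f.\]
Apply $Q_{e,r+R}MW=MQ_{e,r+R}W$ to both sides. For $f\in N_r(e)$ we have $N_R(f)\subset N_{r+R}(e)$, so
\[\|Q_{e,r+R}Wf\|\le\|Q_{f,R}Wf\|=2\|Q_{f,R}Tf\|.\]
Taking norms and then the maximum over $M$, we obtain
\[a_{j+1,r+R}(e)\le a_{j,r}(e)+2\sum_{f\in N_r(e)}\|Q_{f,R}Tf\|.\]
Each $f$ belongs to $N_r(e)$ for at most $b_r$ sites $e$. Averaging over $e$ and using the Cauchy--Schwarz inequality, we get
\[a_{j+1,r+R}(G,T)\le a_{j,r}(G,T)+2b_r\sqrt{\tau_R(G,T)}.\]
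Apply this to $(G_n,T_n)$, and let first $n$, then $R$, and finally $r$ tend to infinity. This completes the induction step.
\end{proof}

\section{The proofs of Theorems \ref{MainThm} and \ref{ProjThm}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{MainThm}]
If $L$ is empty, both sides vanish. Otherwise, by \eqref{det}, the set $B^{T_n}\cap(V(G_n)\times L)$ is determinantal with kernel $\rest_L(T_n)$. Restriction preserves convergence and does not increase $\tau_R$, so we may assume that $L=K$.

Let $X^n$ be the sign vector of $B^{T_n}$, and fix $0<\eps<1/2$. Combining \eqref{chain}, Lemma~\ref{noise}, and Lemma~\ref{mixing} with $S=S_e$, we get
\[0\le\frac{H_r(X^n)-H(X^n)}{|K|\,|V(G_n)|}\le g(\eps)+C_\eps\sum_{j=0}^\infty(1-2\eps)^ja_{j,r}(G_n,T_n).\]
The tails of this series are small uniformly in $n$ and $r$, because $a_{j,r}\le1$. So by Lemma~\ref{spread}, its upper limit in $n$ tends to $0$ as $r\to\infty$. Since $g(\eps)\to0$ as $\eps\to0$, we conclude that
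\begin{equation}\label{gap}
\lim_{r\to\infty}\limsup_{n\to\infty}\frac{|H_r(X^n)-H(X^n)|}{|V(G_n)|}=0.
\end{equation}

Define $\bar h_r$ by replacing $S_e$ with $S_e\cap N_r(e)$ in \eqref{hbar}. On deterministic RGPCs, $\bar h_r$ is bounded and continuous. Indeed, it is an average, over the finitely many orderings of the sites in the $r$-ball of the root, of sums and differences of entropies of marginals in this ball. By \eqref{det} and inclusion--exclusion, the probabilities involved are polynomials in the matrix entries inside the ball. Hence
\begin{equation}\label{local}
\frac{H_r(X^n)}{|V(G_n)|}=\bar h_r(U(G_n,T_n))\longrightarrow\bar h_r(G,o,T)\qquad\text{as }n\to\infty.
\end{equation}
Finally, $G$ is connected, so the sets $S_e\cap N_r(e)$ increase to $S_e$. The martingale convergence theorem and bounded convergence give
\begin{equation}\label{mart}
\lim_{r\to\infty}\bar h_r(G,o,T)=\bar h(G,o,T).
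\end{equation}
The theorem follows from \eqref{gap}, \eqref{local} and \eqref{mart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ProjThm}]
We only have to check asymptotic tightness, which is immediate for a tight sequence. Suppose that $P$ is almost surely a projection. We repeat a computation from \cite[Section 2.5]{mesz}. Since $\|P_ne\|^2=\langle P_ne,e\rangle$, we have
\[\|Q_{e,R}P_ne\|^2=\langle P_ne,e\rangle-\sum_{f\in N_R(e)}\langle P_ne,f\rangle^2,\]
and the same holds for $P$. The right hand side is a bounded continuous function of the entries inside $N_R(e)$. Therefore
\[\lim_{n\to\infty}\tau_R(G_n,P_n)=\EE\sum_{e\in\{o\}\times K}\|Q_{e,R}Pe\|^2,\]
and this tends to $0$ as $R\to\infty$ by bounded convergence.
\end{proof}

\section{Sofic entropy: The proof of Theorem \ref{SoficThm}}\label{sec5}

The deduction follows \cite[Section 6]{mesz}, except that we no longer have to pass to projections. We need finite models of $T$, of the kind constructed by Lyons and Thom \cite{lyth}. For an $r$-good vertex $v$ of $G_n$, let $\iota_{v,r}:\ell^2(\Gamma\times K)\to\ell^2(V(G_n)\times K)$ be the contraction which restricts a vector to the $r$-ball around $1$ and copies it to the $r$-ball around $v$.

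\begin{lemma}\label{model}
For every $\eta>0$ there are positive contractions $T_n$ on $\ell^2(V(G_n)\times K)$ and an integer $r_0$ such that, for all $n$, all $r\ge r_0$, all $r$-good $v\in V(G_n)$ and all $k\in K$,
\begin{equation}\label{column}
\|T_n(v,k)-\iota_{v,r}T(1,k)\|\le3\eta.
\end{equation}
\end{lemma}
\begin{proof}
An operator has \emph{range} at most $s$ if its entries vanish between sites at distance more than $s$. We use two standard facts, see \cite[Sections 6.7 and 5.3]{kari}. The invariant operators of finite range form a strongly dense $*$-subalgebra of the von Neumann algebra of all invariant operators. By Kaplansky's density theorem, every positive contraction in the latter is a strong limit of positive contractions in the former. (For real scalars, complexify and take entrywise real parts.) So there is an invariant positive contraction $F$, of some finite range $s$, with $\|(F-T)(1,k)\|\le\eta$ for all $k$.

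Define a matrix $F_n$ on the sites of $G_n$ as follows. If $v$ and $w$ are both $s$-good, and $w$ corresponds to $\gamma$ in the $s$-ball around $v$, let $\langle F_n(v,k),(w,k')\rangle=\langle F(1,k),(\gamma,k')\rangle$. Let all other entries be $0$. By the invariance of $F$, the matrix $F_n$ is symmetric. Its absolute row sums are at most $b_s$, so $\|F_n\|\le b_s$.

Let $\varphi(x)=\max(0,\min(x,1))$ and $T_n=\varphi(F_n)$. Choose a polynomial $q$ with $|q-\varphi|\le\eta$ on $[-b_s,b_s]$. If $r$ is large enough in terms of $s$ and the degree of $q$, then $q(F_n)(v,k)=\iota_{v,r}\,q(F)(1,k)$ for every $r$-good $v$. Since $\|T_n-q(F_n)\|\le\eta$ and $\|q(F)-F\|\le\eta$, we get \eqref{column}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SoficThm}]
Let $\xi$ be the sign vector of a $(\delta,r)$-approximation on a graph $G$. The contribution of a vertex to $H_r(\xi)$ is at most $|K|\log2$. For an $r$-good vertex it is a fixed continuous function of the law of $\xi$ on the $r$-ball. So \eqref{chain} gives
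\[\frac{H(\xi)}{|V(G)|}\le\bar h_r(G_\Gamma,1,T)+o(1)\qquad\text{as }\delta\to0,\]
uniformly in $G$ and $\xi$. By \eqref{mart}, we obtain $h(B^T)\le h'(B^T)\le\bar h(G_\Gamma,1,T)$.

For the lower bound, apply Lemma~\ref{model} with $\eta=\eta_n\to0$ and $r=r_n\to\infty$, both varying so slowly that the proportion of $r_n$-good vertices of $G_n$ tends to $1$. This gives positive contractions $T_n$ satisfying \eqref{column} at all these vertices. The remaining columns have norm at most $1$, so for each fixed $R$,
\[\lim_{n\to\infty}\tau_R(G_n,T_n)=\sum_{e\in\{1\}\times K}\|Q_{e,R}Te\|^2.\]
Thus $(G_n,T_n)$ is asymptotically tight.

Moreover, for all but $o(|V(G_n)|)$ vertices $v$, the whole $R$-ball around $v$ consists of $r_n$-good vertices. Once $r_n\ge2R$, it follows from \eqref{column} and invariance that the entries of $T_n$ in such a ball are within $3\eta_n$ of the corresponding entries of $T$. Hence $U(G_n,T_n)\to(G_\Gamma,1,T)$, and for any $\delta$ and $R$, the set $B^{T_n}$ is a $(\delta,R)$-approximation of $B^T$ for all large $n$. By Theorem~\ref{MainThm},
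\[h(B^T)\ge\lim_{n\to\infty}\frac{H(B^{T_n})}{|V(G_n)|}=\bar h(G_\Gamma,1,T).\qedhere\]
\end{proof}

\end{document}
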